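# Random periodic solutions of semilinear SPDEs with linear noise: a counterexample and a corrected existence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Wu and Zhao state that a τ-periodic semilinear parabolic SPDE with hyperbolic linear part, bounded Lipschitz nonlinearity and diagonal linear noise has a random periodic solution of period τ. We disprove this with a scalar equation on an annulus, driven by one Brownian motion. We then prove two corrected versions under much weaker hypotheses. A random periodic solution always exists on an extension of Wiener space. On Wiener space itself, the periodicity identity can be achieved with probability arbitrarily close to one. The counterexample shows that neither qualification can be removed.

## 1. Introduction

Let $\mathcal O\subset\mathbb R^d$ be bounded and smooth, and let $H=L^2(\mathcal O)$. Let $L$ be a self-adjoint, uniformly elliptic operator in divergence form, with smooth coefficients, a smooth potential and Dirichlet conditions. Write $(\mu_k,\phi_k)$ for its eigenpairs, and assume $\mu_k\neq0$ for all $k$. Consider

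$$du=(Lu+F(t,u))\,dt+\sum_k\sigma_k\langle u,\phi_k\rangle\phi_k\circ dW^k,\qquad F(t+\tau,\cdot)=F(t,\cdot),\tag{1}$$

on two-sided Wiener space $(\Omega,\mathbb P,\theta_t)$. As in [1], solutions are pathwise mild solutions for the propagator $\operatorname{diag}(e^{\mu_k(t-s)+\sigma_k(W^k_t-W^k_s)})$. A *random periodic solution of period τ* is a measurable, possibly anticipating, solution $Y$ on $\mathbb R$ with $Y(t+\tau,\omega)=Y(t,\theta_\tau\omega)$ almost surely.

**Previous work.** Existence statements for hyperbolic equations appear in [2,3] for additive noise and in [4] for SDEs with linear noise. To my knowledge, the most general statement for (1) is that of Feng, Wu and Zhao [1, Theorems 1.2 and 3.10]:

> **(FWZ)** If $\sum\sigma_k^2<\infty$, and $F$ is a continuous scalar function with $F$ and $\partial_uF$ bounded, then (1) has a random periodic solution of period τ.

Ochs and Oseledets [5] showed that topological fixed point theorems fail for abstract random dynamical systems, which does not decide (FWZ). Feng and Zhao [6] construct random periodic paths on an enlarged space from a given periodic measure.

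**New results.**

**Theorem 1.** *Statement (FWZ) is false. There are*

- *an annulus $\mathcal O\subset\mathbb R^2$ and an operator $L$ as above, with simple negative eigenvalues;*
- *a bounded continuous τ-periodic $F:\mathbb R^2\to\mathbb R$, smooth in $u$ with every $u$-derivative bounded;*
- *coefficients $\sigma_k$, exactly one of which is nonzero;*

*such that (1) has no random periodic solution of period τ. It has exactly two of period 2τ. They are deterministic, and translation by τ exchanges them.*

**Theorem 2.** *Suppose that $\sup_k\sigma_k^2\log(k+1)/|\mu_k|<\infty$. Let $F:\mathbb R\times H\to H$ be continuous and τ-periodic, with $|F(t,u)|\le C(1+|u|^\gamma)$ for some $\gamma\in[0,1)$.*

1. *There is a probability measure on $\Omega\times C(\mathbb R,H)$, with first marginal $\mathbb P$, that is carried by solutions of (1) and invariant under $\Theta(\omega,u)=(\theta_\tau\omega,u(\cdot+\tau))$. Thus (1) has a random periodic solution of period τ on an extension of Wiener space.*
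2. *For every $\varepsilon>0$ there is a measurable solution $Y$ on $\Omega$ itself with*
$$\mathbb P\big(Y(t+\tau,\omega)=Y(t,\theta_\tau\omega)\text{ for all }t\big)>1-\varepsilon.$$

Theorem 2 allows unbounded $\sigma_k$ and unbounded, nonlocal, non-Lipschitz $F$. By Theorem 1, one can neither omit the extension nor achieve probability one, even under the hypotheses of (FWZ). I do not decide whether some multiple of τ is always a period on Wiener space.

The proof in [1] bounds Malliavin derivatives by a solution of
$$\rho^N(t)=K_1^N\int_0^\tau e^{-\mu|t-s|/2}\rho^N(s)\,ds+K_2^N,$$
where $K_2^N>0$ and $K_1^N$ is proportional to $N^2$. Taking the infimum over $t$ shows that there is no nonnegative solution for large $N$.

**Idea of the counterexample.** We build a deterministic orbit of period 2τ on which the noise vanishes, and tune the noise strength until its Lyapunov exponent is zero. Every other solution then makes excursions near this orbit that are too long for stationarity. This mechanism is related to on–off intermittency [7]. The construction also draws on stable subharmonic solutions [8] and on the approximation of graph Laplacians by elliptic operators [9]. No result of [7–9] is assumed.

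Below, $c,C$ are positive constants that may change, $a^\pm=\max(\pm a,0)$, and differential inequalities hold almost everywhere.

## 2. Proof of Theorem 2

Put $G_k(t,s)=-\operatorname{sgn}(\mu_k)e^{\mu_k(t-s)+\sigma_k(W^k_t-W^k_s)}$ when $\mu_k(t-s)<0$, and $G_k=0$ otherwise. We claim that for every $a>0$,
$$K_a=\sup_{k,s,t}|G_k(t,s)|\,e^{|\mu_k||t-s|/2-a|t|}<\infty\quad\text{a.s.}$$

Let $h=1/|\mu_k|$. Consider the supremum of $|\sigma_k(W^k_t-W^k_s)|$ over $t\in[ih,(i+1)h]$ and $|t-s|\in[jh,(j+1)h]$. It has a Gaussian tail with variance parameter at most $C(j+1)/\log(k+1)$. For $b\ge1$, it therefore exceeds $x=b+j/2+a|i|h$ with probability at most $C(k+1)^{-cx}$. The sum over $i,j,k$ is at most $C\sum_k(1+|\mu_k|)(k+1)^{-cb}$. By Weyl's law this tends to zero as $b\to\infty$, proving the claim.

Take $a=(1-\gamma)\min_k|\mu_k|/4$ and $K(t)=1+K_a(\theta_t\omega)$. Then
$$|G_k(t,s)|\le K(t)e^{-|\mu_k||t-s|/2},\qquad K(s)\le e^{a|t-s|}K(t).$$
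For large $C_1$, the map
$$u\longmapsto\int_{\mathbb R}\operatorname{diag}(G_k(\cdot,s))F(s,u(s))\,ds$$
therefore preserves the closed convex set $\{|u(t)|\le C_1K(t)^{1/(1-\gamma)}\}$ in $C(\mathbb R,H)$. It is continuous by dominated convergence. Each coordinate of its image is locally equicontinuous, and the coordinates beyond the $n$th have total norm $O(1/|\mu_n|)$, locally uniformly in $t$. So the image is relatively compact.

By the Schauder–Tychonoff theorem, the fixed points form a nonempty compact set $\mathcal X(\omega)$ of solutions. The graph of $\mathcal X$ is Borel and Θ-invariant, and it has a measurable selection $Y_0$.

For part 1, take the Krylov–Bogolyubov averages of the law of $(\omega,Y_0)$ under Θ. They have marginal $\mathbb P$ and are carried by the graph. By Lusin's theorem, the graph is compact over compact sets of probability arbitrarily close to one. Hence the averages are tight, and any limit point has the required properties.

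For part 2, take a Rokhlin tower for $\theta_\tau$ whose top level and complement together have measure less than ε. Transport $Y_0$ from the base up the tower by Θ, and use $Y_0$ off the tower. ∎

## 3. A five-dimensional model

### 3.1 The linear part

For large $\rho\ge100$, give $E=\mathbb R^5$ the inner product with weights $m=(1,1,1,5\rho^2,4\rho^2)$. Put $\Lambda=1-1/\rho$. Define the self-adjoint matrix $A$ by $\langle Ax,x\rangle=-\mathcal E(x)-\Lambda|x|^2$, where
$$\mathcal E(x)=3\rho(x_1-x_4)^2+2\rho(x_4-x_2)^2+\rho(x_2-x_5)^2+3\rho(x_5-x_3)^2+(x_3-x_1)^2 .$$

Let $e_r,e_y$ be the unit vectors along $\mathbf 1=(1,1,1,1,1)$ and $(3\rho^2,3\rho^2,3\rho^2,-1,-1)$. They are eigenvectors with eigenvalues $-\Lambda$ and $-(3\rho+1)$. Their orthogonal complement $E_0$ consists of the vectors
$$(x_1,x_2,x_3,4h/\rho,-5h/\rho),\qquad x_1+x_2+x_3=0 .$$
On $E_0$, the $h$-coordinate of $Ax$ is $-h+(3x_1+2x_2)/20$, and for $i\le3$,
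$$(Ax)_i=-(3\rho+\Lambda)x_i+\pi_i,\qquad \pi=(12h+x_3-x_1,\ 3h,\ -15h+x_1-x_3).$$

The eigenvalue $-\Lambda$ is simple and largest, since $\mathcal E$ vanishes only on constants. The eigenvalue $-(3\rho+1)$ is also simple. Indeed, for an eigenvector in $E_0$, the equations for $h$ and $x_2$ give $(x_1,x_2,x_3)=\rho h(-18,-3,21)$. The equation for $x_1$ then gives $39\rho h=6h$, so $h=0$.

Write $x=re_r+ye_y+w$ with $w\in E_0$, and put $z=x-ye_y$. Then
$$\Sigma:=x_1+x_2+x_3=\kappa_rr+\kappa_yy,\qquad 0<\kappa_r\le1/\rho,\quad\kappa_y>0.$$

Let Π be the projection onto the first three coordinates, and put $B=A+D\Pi$. Once ρ is fixed, choose $D\in(0,1/10)$ so small that $B|_{E_0}\le-\nu$ for some $\nu>\Lambda$. Note that $B\le-3/4$.

### 3.2 An orbit of period 2τ

**Lemma 3.** *For large ρ there are $\zeta\in E_0$ and a smooth path $d:\mathbb R\to E_0$ with the following properties.*

- *$d=\zeta$ for $t\le0$, $d=-\zeta$ for $t\ge1$, and $\Pi d$ never vanishes.*
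- *$\dot d-Bd=(a_1d_1,a_2d_2,a_3d_3,0,0)$, where $0\le a_i(t)\le20\rho$.*
- *Each $a_i$ vanishes near the zeros of $d_i$.*

*Proof.* We prescribe $(d_1,d_2,d_3)$ and let $\dot h=-h+(3d_1+2d_2)/20$. This makes the last two components of $\chi=\dot d-Bd$ vanish. Let ζ have coordinates $(3,-4,1)$ and $h=1/20$. In a very short time, move smoothly along the polygon
$$(3,-4,1)\to(\tfrac12,-\tfrac12,0)\to(1,0,-1)\to(0,1,-1)\to(-3,4,-1).$$
Each coordinate vanishes once. At these three times, $\pi_3,\pi_2,\pi_1$ are close to $-\frac14,\frac3{20},-\frac25$ respectively. So each has the sign of the corresponding crossing. Continue with $\lambda(t)(-3,4,-1)$, where $\lambda-1$ is a nonnegative bump scaled so that $h(1)=-1/20$.

Adding a time-dependent multiple of $(2,-3,1)$ does not affect $h$. Use such a change near the zero $t_i$ of $d_i$ to arrange that $\dot d_i(t_i)=\pi_i(t_i)$, creating no new zeros. Then $(\dot d_i-\pi_i)/d_i$ is bounded, and it does not depend on ρ. Fix ρ so large that $\chi_i/d_i\in[2\rho,4\rho]$ for every admissible $D$.

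A further change in the same direction, adding $v(t)$ to $d_i$, adds $\dot v+kv$ to $\chi_i$ for a constant $k$. Solve $\dot v_0+kv_0=-\chi_i$ with $v_0(t_i)=0$. Near $t_i$ we have $v_0=-(\frac12+o(1))(t-t_i)\chi_i$.

Take $v=\psi((t-t_i)/\varepsilon)v_0$, where ψ is a compactly supported cutoff, equal to 1 near 0, with $0\le-s\psi'(s)\le2$. With $s=(t-t_i)/\varepsilon$, this multiplies $\chi_i$ by
$$1-\psi(s)-(\tfrac12+o(1))s\psi'(s)\in[0,3],$$
which vanishes near $t_i$. It multiplies $d_i$ by $1+O(\varepsilon)$, and changes the other components of $d$ and χ by $O(\varepsilon)$. Take ε small. ∎

For $\tau>3$, to be fixed shortly, define
$$p(t)=\tfrac12\big(\zeta-d(t-\tau+1)\big)\quad(0\le t\le\tau),\qquad q(t)=p(t+\tau)=\zeta-p(t).$$
Then $p$ is smooth and 2τ-periodic, and **$p=0$ on $[0,\tau-1]$**. Put $\alpha=\dot p-Bp$, so that $\alpha_4=\alpha_5=0=\alpha_1+\alpha_2+\alpha_3$. From now on $d=q-p$, with the $a_i$ translated accordingly. Thus $\alpha_i(t+\tau)-\alpha_i(t)=a_id_i$.

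Choose $\delta\in(0,1)$ such that $\max_{i\le3}|d_i|\ge100\delta$ at all times, and $a_i=0$ whenever $|d_i|\le12\delta$.

### 3.3 The nonlinearity

Choose $b\in\mathbf 1+E_0$ such that $(A+\Lambda)b$ is a small positive multiple of $(-1,-2,3,0,0)$. Then $b$ and $\beta=-Ab$ have positive entries. The ratios $\bar u_i=b_i/\beta_i$ are distinct, except that $\bar u_4=\bar u_5$. The largest is $\bar u_3$.

For $i\le3$, let $\ell_i(t,x)=\alpha_i(t)+Dx$ within $3\delta$ of $p_i(t)$, and $\ell_i(t,x)=\alpha_i(t+\tau)+Dx$ within $3\delta$ of $q_i(t)$. These definitions agree on overlaps. Let $\iota:\mathbb R\to[0,1]$ be smooth, zero on $[-\delta,\delta]$ and one off $(-2\delta,2\delta)$. Put
$$\iota_i=\iota(x-p_i)\iota(x-q_i),\qquad f_i=(1-\iota_i)\ell_i+\iota_i\beta_iN,\qquad f_4=f_5=0 .$$
With $C_0=\sup|\ell_i|/\min\beta_i$, choose $N\ge C_0$ so large that
$$N\min\beta_i\ge1+2\sup|\ell_i|,\qquad \beta_3N\ge1+C_0\sum m_i\beta_i .$$
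Put $R=4N|\beta|$ and $\varepsilon_1=\min(N,\delta/(400|\beta|))$. None of these constants depends on τ. **Fix τ** with $Re^{-(\tau-3)/2}\le\delta/100$.

For large $M$ there is a smooth τ-periodic function $G:\mathbb R^2\to[-C_0,N]$ such that:

- $\beta_iG(t,M\bar u_i+x/\beta_i)=f_i(t,x)$ for $|x|\le M^{1/2}$ and $i\le5$;
- $G=N$ for $M\bar u_3+M^{1/4}\le u\le M^2$;
- $G\ge\varepsilon_1$ for $|u|\ge M^{5/4}$, and $G=\varepsilon_1$ for $|u|\ge2M^2$.

Fix such an $M$, and use the first formula to redefine $f_i$ for all $x$. The model is
$$dx=(Ax+f(t,x))\,dt+ye_y\circ dS,\qquad f=(f_i(t,x_i))_i,$$
where $S$ is any continuous path with $S_0=0$. Write $g$ for the drift of $y$, so that $(e^{-S}y)'=e^{-S}g$. Both $p$ and $q$ solve the model for every $S$.

### 3.4 Two differential inequalities

Choose a smooth $\vartheta(t,w)\in[0,1]$ with $\vartheta(t,\cdot)+\vartheta(t+\tau,\cdot)=1$, and with $\vartheta=1$ when $\max_{i\le3}|w_i-p_i|\le20\delta$. Put
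$$V=\vartheta|w-p|+(1-\vartheta)|w-q|,\qquad\Phi=\Phi_\varepsilon=r-\varepsilon V,\qquad\Delta=\min(1,|x-p|,|x-q|).$$

**Lemma 4.** *For each small $\varepsilon>0$, in the region $|z|\le R$,*
$$\dot\Phi\ge c\Delta-C\Phi^+-Cy^-,\tag{2}$$
$$g\ge c\Delta-C|y|-C\Phi^-.\tag{3}$$

*Proof.* First let $|y|\le M^{1/3}$, and put $\Gamma=f_1+f_2+f_3$. Then
$$\dot r=-\Lambda r+\kappa_r\Gamma/3,\qquad g=-(3\rho+1)y+\kappa_y\Gamma/3 .$$

If some $\iota_i=1$, then $\Gamma\ge1$. Otherwise, after possibly exchanging $p$ and $q$, two of the first three coordinates are within $2\delta$ of those of $p$. Let $j$ be the remaining index. There are two cases.

- Suppose $|x_j-p_j|\le2\delta$ or $|d_j|\le12\delta$. Then $|x_i-p_i|\le14\delta$ for $i\le3$. The three numbers $f_i-\alpha_i-Dx_i$ are nonnegative, with sum $\Gamma-D\Sigma$.
- Otherwise $|\Sigma-d_j|\le6\delta<|d_j|/2$ and $\Gamma\ge D\Sigma+a_jd_j$. In particular $|\Sigma|>6\delta$ and $0<d_j/\Sigma\le2$.

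Thus $\Gamma\ge\min(1,D\Sigma)$ when $\Sigma\ge0$, and $\Gamma\ge41\rho\Sigma$ when $\Sigma\le0$. With $\Xi=|\Gamma|+\min(1,|\Sigma|)$, this gives
$$\Gamma\ge c\,\Xi-42\rho\Sigma^-.\tag{4}$$

We also have $\dot V\le-\nu V+C\Xi$. If $\Xi<\delta$, we are in the first case, $V=|w-p|$ locally, and the inequality follows from $B|_{E_0}\le-\nu$. If $\Xi\ge\delta$, it follows because $V$ and $\dot V$ are bounded.

Since $\Sigma^-\le\kappa_rr^-+\kappa_yy^-$ and $14\rho\kappa_r^2<\Lambda/2$, for small ε we obtain
$$\dot\Phi\ge-\Lambda r^++\tfrac\Lambda2r^-+\varepsilon\nu V+c\,\Xi-Cy^- .$$
Choose $\nu'\in(\Lambda,\nu)$. From $r^+\le\Phi^++\varepsilon V$ we get
$$-\Lambda r^+\ge(\nu'-\Lambda)r^+-\nu'\Phi^+-\nu'\varepsilon V.\tag{5}$$
This proves (2), because $\Delta\le C(|r|+V+\Xi)$.

Inequality (4) also gives $\Gamma\ge c|r|-C|y|-Cr^-$. Since $r^-\le\Phi^-$ and $\varepsilon V\le|r|+\Phi^-$, this proves (3).

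For $|y|>M^{1/3}$, (3) holds after increasing $C$. So does (2) when $y<0$. If $M^{1/3}<y\le M^{3/2}$, then $f_3=\beta_3N$ and so $\langle f,\mathbf 1\rangle\ge1$. If $y>M^{3/2}$, then $f_i\ge\varepsilon_1\beta_i$ for all $i$. In both ranges $\dot r\ge-\Lambda r+c$, with $c$ independent of ε. Hence $\dot\Phi\ge-\Lambda\Phi^++c-C\varepsilon$, which gives (2). ∎

Fix ε so that the lemma holds for both ε and $\varepsilon/2$.

## 4. Realization by a scalar SPDE

Take an annulus $\mathcal O$ of area $\sum m_i\beta_i^2$. Divide it into sectors $\mathcal O_i$ of areas $m_i\beta_i^2$, in the cyclic order $1,4,2,5,3$. Embed $E$ isometrically in $H$ by $x\mapsto\sum x_i\beta_i^{-1}1_{\mathcal O_i}$. The constant function 1 corresponds to β. Therefore
$$A(Mb+x)+M+G(t,Mb+x)=Ax+f(t,x)\qquad(x\in E).$$

**Lemma 5.** *There are operators $L_n$ as in Section 1, with simple spectrum, and unitaries $U_n\to I$ in norm, such that*
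$$U_n^*L_nU_n=A_n\oplus L_n^\perp\ \text{ on }E\oplus E^\perp,\qquad A_n\to A,\qquad L_n^\perp\le-l_n\to-\infty .$$
*Moreover, $e_r$ and $e_y$ are eigenvectors of $A_n$.*

*Proof.* Use a radial coordinate $s\in(0,1)$ and an angular coordinate $a$ in which area is $ds\,da$.

Choose smooth $\psi_n(a)$, bounded between positive constants, converging to $1/\beta_i$ on the $i$th arc. Choose smooth $\varrho_n(a)>0$ such that $\varrho_n\,da$ converges weakly to point masses at the five junctions. Each mass is the reciprocal of the corresponding coefficient of $\mathcal E$. The form
$$\int|(u/\psi_n)'|^2\varrho_n^{-1}\,da$$
belongs to a smooth Sturm–Liouville operator on the circle.

For $v=u/\psi_n$ we have $(\int_I|v'|)^2\le\int_I\varrho_n\cdot\int_I|v'|^2/\varrho_n$ on every arc $I$. So every sequence with bounded norm and energy has a subsequence converging in $L^2$ to some $x\in E$, with lower limiting energy at least $\mathcal E(x)$. Conversely, interpolate between the values $x_i$ on shrinking intervals around the junctions, with $v'$ proportional to $\varrho_n$. These approximations are linear in $x$, and their energies tend to $\mathcal E(x)$.

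By min–max, the first five eigenvalues converge to those of $\mathcal E$, and the sixth tends to infinity. Along a subsequence, the first five eigenfunctions converge to an eigenbasis of $\mathcal E$.

In the radial variable, choose smooth $\chi_n\to1$ in $L^2(0,1)$ that are positive inside, vanish at both endpoints, and are linear near them. The Dirichlet operator $-\partial_s^2+\chi_n''/\chi_n$ has ground state $\chi_n$ with eigenvalue zero. Multiply it by a constant so that its spectral gap is at least $n$.

Let $-L_n$ be the sum of the two operators and Λ. Add a smooth potential of size at most $1/n$ to make the spectrum simple, which is possible because simplicity is generic in the potential [10]. Along a subsequence, the first five eigenfunctions converge to an eigenbasis of $A$. By simplicity, this basis contains $e_r,e_y$ up to sign. Choose $U_n\to I$ taking this basis to those eigenfunctions. ∎

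Put noise only on the mode $\phi_k=U_ne_y$, and write $S=\sigma W^k$. We use
$$F(t,u)=M+G(t,u)+\gamma(t)J(t,u)+\gamma(t+\tau)J(t+\tau,u).$$
Here γ is a continuous 2τ-periodic function to be chosen. The function $J$ is smooth, 2τ-periodic, supported near $M\bar u_1,M\bar u_2,M\bar u_3$, and satisfies
$$\langle J(t,Mb+p(t)),e_y\rangle=1,\qquad\langle J(t,Mb+q(t)),e_y\rangle=0 .$$
It exists by a partition of unity in $t$, since $\Pi p\ne\Pi q$. Thus $F$ is τ-periodic and has the regularity stated in Theorem 1.

With $u=U_n(Mb+X)$, equation (1) becomes
$$dX=\big((A_n\oplus L_n^\perp)X+\mathcal N_n(t,X)\big)dt+ye_y\circ dS,\tag{6}$$
where $\mathcal N_n=MA_nb+U_n^*F(t,U_n(Mb+X))$. We define $r,y,z,w,g$ as before, with $w$ now including the $E^\perp$-component $X_\perp$. The $E$-component is $X_E$.

**A local estimate.** Suppose $X,X'$ are within η of $p(t)$ and $\|\gamma\|_\infty\le\eta$. Then
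$$\mathcal N_n(t,X)-\mathcal N_n(t,X')=U_n^*\mathfrak mU_n(X-X'),$$
where $\mathfrak m$ is multiplication by a uniformly bounded function. Since $\partial_u^2F$ is bounded,
$$\|\mathfrak m-D1_{\mathcal O_1\cup\mathcal O_2\cup\mathcal O_3}\|_{L^2}\le C\eta+o(1).$$
Since $E\subset L^\infty$ and $\mathfrak m$ is self-adjoint, it follows that
$$U_n^*\mathfrak mU_n=(D\Pi\oplus\mathfrak m_\perp)+\mathfrak e,\qquad\|\mathfrak m_\perp\|\le C,\quad\|\mathfrak e\|\le C\eta+o(1).\tag{7}$$

**Lemma 6.** *For large $n$, one can choose $\gamma=o(1)$ so that (6) has a 2τ-periodic solution $P=p+o(1)$ with $y\equiv0$. It is a solution for every $S$.*

*Proof.* For $\xi=P-p$, the requirements are $y(\xi)=0$ and
$$\dot\xi=(B\oplus L_n^\perp)\xi+\gamma(t)j_1+\gamma(t+\tau)j_2+\mathcal R_n(\xi,\gamma),$$
where $j_1=J(t,Mb+p(t))$, $j_2=J(t+\tau,Mb+p(t))$, and $\mathcal R_n$ is the remainder. We have $\mathcal R_n(0,0)\to0$. On the sup-norm ball of radius η, (7) shows that $\mathcal R_n$ is uniformly Lipschitz, and that its $E$-component has Lipschitz constant $C\eta+o(1)$.

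Regard $\mathcal R=\mathcal R_n$ as a given 2τ-periodic forcing. The $e_y$-equation is $\gamma=-D\kappa_r\kappa_yr/3-\mathcal R_y$. Since $j_1,j_2\in\Pi E$, the $e_r$-equation reduces to
$$\dot r=-\Lambda r+\mathcal R_r-(\kappa_r/\kappa_y)\mathcal R_y .$$
We can therefore solve uniquely for periodic $r$, then γ, then $w$. The solution operator is bounded uniformly in $n$, and has norm at most $1/l_n$ on $E^\perp$. The contraction principle applies for small η and large $n$. ∎

Put $Q(t)=P(t+\tau)$ and $\varphi(\xi)=\varphi_\varepsilon(\xi)=r(\xi)-\varepsilon|w(\xi)|$. For (6), define
$$\Phi=\vartheta\varphi(X-P)+(1-\vartheta)\varphi(X-Q),\qquad\Delta=\min(1,|X-P|,|X-Q|),$$
with ϑ evaluated at the $E_0$-component of $X$. For large $n$ we have $|\mathcal N_n|\le R/2$. Hence $\frac d{dt}|z|\le\frac12(R-|z|)$, and
$$\mathcal A=\{|z|\le R,\ |X_\perp|\le R/l_n\}$$
is forward invariant.

**Proposition 7.** *For some small η and all large $n$, solutions in $\mathcal A$ satisfy (2) and (3), for both ε and $\varepsilon/2$. They also satisfy*
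$$\tfrac d{dt}|z-P|\le-\tfrac12|z-P|+2|y|\qquad\text{if }|X-P|\le\delta/2,\tag{8}$$
$$\tfrac d{dt}|z|\le-\tfrac12|z|+\delta/200\qquad\text{if }y\ge M^3.\tag{9}$$
*If ξ is the difference of two solutions within η of $P$, or solves the equation linearized along $P$, then (2) and (3) hold for ξ with $\varphi(\xi),|\xi|$ in place of $\Phi,\Delta$. The same is true for $Q$. The constants are independent of $S$.*

*Proof.* Consider ξ first. By (7), with $\mathfrak m_\perp$ absorbed into $L_n^\perp$, the following hold up to errors $(C\eta+o(1))|\xi|$:
$$\dot r=-\Lambda'r+b'y,\qquad g=b'r-\Lambda''y,\qquad\tfrac d{dt}|w|\le-\nu|w| .$$
Here $\Lambda',\Lambda''$ are constants with $0<\Lambda'<\Lambda$, and $b'=D\kappa_r\kappa_y/3>0$. The argument of (5) gives (2). The bound $r\ge c(|r|+|w|)-C\varphi^-$ gives (3). Fix η small enough to absorb the errors. This also proves (2), (3) and (8) where $\Delta<\eta$.

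Next, $\mathcal N_n(t,X)=f(t,X_E)+o(1)$ uniformly on $\mathcal A$. For $|y|\le M^3$, this follows from Lipschitz continuity. For $|y|>M^3$, the function $U_n(Mb+X)$ is within $o(1)|y|$ in $L^2$ of a step function of modulus at least $c|y|$. By Chebyshev's inequality, $F=M+\varepsilon_1$ outside a set of measure $o(1)$.

The $E^\perp$-component is dissipative and has forcing $o(1)$. Also, $r(P)$ and its derivative are $o(1)$. Consequently every estimate in the proof of Lemma 4 holds with an additive error $o(1)$, and an additional $o(1)|y|$ in $g$. Where $\Delta\ge\eta$, these errors are absorbed.

Finally, the model has $f=\alpha+D\Pi x$ for $|x-p|\le\delta$, and $f=\varepsilon_1\beta$ for $y\ge M^3$. The same approximation therefore gives (8) and (9). ∎

Fix a large $n$, with $|P-p|\le\delta/100$. Only σ remains to be chosen.

## 5. Pathwise consequences

Define the τ-periodic family of sets and the cone
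$$\mathcal P_t=\{X\in\mathcal A:y\ge0,\ \Phi(t,X)\ge0\},\qquad\mathcal K=\{\xi:y(\xi)\ge0,\ \varphi(\xi)\ge0\}.$$
Write $\xi\preceq\xi'$ when $\xi'-\xi\in\mathcal K$, and $[-v,v]$ for the order interval. The vector $e=e_r+e_y$ is interior to $\mathcal K$, and $\xi\in[-v,v]$ implies $|\xi|\le C|v|$.

By (2) and (3),
$$(\Phi^-)'\le Cy^-,\qquad(e^{-S}y^-)'\le Ce^{-S}(y^-+\Phi^-).\tag{10}$$
So $\mathcal P$ is forward invariant. Likewise, the linearized and local difference equations of Proposition 7 preserve $\mathcal K$.

On $\mathcal P$, the function $\Phi_{\varepsilon/2}$ is comparable to $\min(|z-P|,|z-Q|)$. To see this, note that it dominates a multiple of $\min(|w(X-P)|,|w(X-Q)|)$. When that minimum is small, ϑ is 0 or 1, and the comparison follows from the cone condition.

By (2), $\Phi_{\varepsilon/2}$ decays at most exponentially on $\mathcal P$. Integrating (2) and (3), we find that solutions in $\mathcal P$ satisfy, for $0\le s\le t\le2\tau$,
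$$\begin{gathered}\Delta(t)\ge c\Delta(0)\min(1,e^{S_t}),\qquad\Phi(t)\ge c\int_0^t\Delta,\\ y(t)\ge ce^{S_t-S_s}y(s)+c\int_s^te^{S_t-S_a}\Delta(a)\,da .\end{gathered}\tag{11}$$
The same holds for linearized solutions in $\mathcal K$, with $|\xi|,\varphi$ in place of $\Delta,\Phi$. These also satisfy $|\xi(t)|\ge c\varphi(\xi(0))$.

**Good times.** Put
$$\bar y(t)=R\int_{-\infty}^te^{-(t-s)+S_t-S_s}ds .$$
Every random periodic solution of period 2τ lies in $\mathcal A$ and satisfies $|y|\le\bar y$. Indeed, by Poincaré recurrence it is bounded along a sequence of times tending to $-\infty$, and we can apply variation of constants from those times.

For small $a>0$ we have $\mathbb E[\bar y(2\tau)^a\mid\mathcal F_0]\le c_0\bar y(0)^a+C$ with $c_0<1$. Given σ, fix a large $R'$, and call $t\in2\tau\mathbb Z$ *good* if $\bar y(t)\le R'$. Good times have positive density. By this drift inequality, the wait from one good time to the next has an exponential tail, uniformly given the past.

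**Lemma 8.** *Let $\sigma,\delta'>0$. For each assertion below there are $T\in2\tau\mathbb N$ and an event of positive probability, depending only on $S|_{[0,T]}$, on which it holds. We assume that time 0 is good, $X(0)\in\mathcal A$ and $|y(0)|\le R'$.*

*(a) Either $X(T)\in\mathcal P_0$ or $\Delta(T)<\delta'$.*

*(b) Time $T$ is good. If $X(0)\in\mathcal P_0$ and $|X(0)-Q(0)|\ge\delta'$, then $|X(T)-P(0)|\le\delta'$.*

*Proof.* Each event requires $S$ to stay within distance 1 of a given piecewise linear path.

(a) Use slope $-k$ on $[0,T-1]$ and slope zero on $[T-1,T]$. Then $|y|\le C/k$ on $[1,T-1]$. Since $\Phi^-\le C\Delta$, (2) gives $\Phi^-(T-1)\le Ce^{-cT}+C/k$. By (10), $y^-+\Phi^-$ is arbitrarily small on $[T-1,T]$ when $k,T$ are large.

If $\Delta(T)\ge\delta'$, Lipschitz dependence on initial data gives $\Delta\ge c\delta'$ on $[T-1,T]$. Integrating (2) and (3) there gives $\Phi(T)>0$ and $y(T)>0$.

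(b) Use slope $k$ on $[0,\tau-2]$ and slope $-k'$ afterwards, with $k'\gg k\gg1$. Let $t_1$ be the first time at which $y\ge\delta/1000$, capped at $\tau-2$. By (11), $y\ge M^3$ on $[t_1+o(1),\tau-2]$ as $k\to\infty$, uniformly over the solutions considered.

Suppose $|z(0)-P(0)|\le\delta/100$. By (8), this bound persists until $t_1$. Since $p=0$ there, $|z(t_1)|\le\delta/50$. Then (9) gives $|z(\tau-2)|\le\delta/30$.

Otherwise $\Delta(0)\ge\min(\delta',\delta/100)$, and (11) gives $t_1=o(1)$. Now (9) and the choice of τ again give $|z(\tau-2)|\le\delta/30$.

As $k'\to\infty$, both $y$ and $\bar y$ are at most $C/k'$ from time $\tau-2+o(1)$ onward. At that time $|z-P|\le\delta/10$. Inequality (8) finishes the proof for large $T$ and $k'$. ∎

## 6. Tuning the noise

Let $\mathcal T$ be the solution map on $[0,2\tau]$. Let $\mathcal M,\mathcal M'$ be the linearized solution maps along $P,Q$. At times in $2\tau\mathbb Z$, abbreviate $P(0),Q(0)$ to $P,Q$. For $X\in\mathcal P_0$, define $\widehat X\in\mathcal K$ by
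$$\widehat X=X-Q\ \text{ if }|X-Q|\le\eta,\qquad\widehat X=e\ \text{ otherwise}.$$

**Lemma 9.** *For σ in a bounded set, there is a random variable $K_0$, depending on $W|_{[0,2\tau]}$ and having all moments, such that:*

1. *the nonlinear and linearized solution maps are $K_0$-Lipschitz at all times in $[0,2\tau]$;*
2. *$K_0^{-1}|\xi|e\preceq\mathcal M\xi\preceq K_0|\xi|e$ for $\xi\in\mathcal K$;*
3. *$\mathcal T(P+\xi)-P-\mathcal M\xi\in K_0|\xi|^2[-e,e]$ for $\xi\in H$;*
4. *$\widehat{\mathcal TX}\succeq K_0^{-1}|\widehat X|e$ for $X\in\mathcal P_0$.*

*Items 2 and 3 also hold for $Q,\mathcal M'$.*

*Proof.* Cut the interval each time $W^k$ moves by 1. The number of pieces has all exponential moments.

On each piece, Gronwall's inequality gives a deterministic Lipschitz constant. The Taylor remainder of $F$ has $L^1$-norm at most $C|\xi|^2$. In dimension two, the heat kernel bound $\|e^{tL}\|_{L^1\to L^2}\le Ct^{-1/2}$ is integrable at zero, and the noise changes only one bounded eigenfunction. So the quadratic estimate also holds on each piece with a deterministic constant. Composing proves items 1 and 3.

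Item 2 follows from (11) and item 1.

For item 4, we may assume $|\mathcal TX-Q|\le\eta$. Item 1 gives $|X-P|\ge c/K_0$, so $\Delta(0)\ge c|\widehat X|/K_0$. Apply (11) and enlarge $K_0$. ∎

**Lemma 10.** *There are $\sigma>0$ and a function Ψ on the interior of $\mathcal K$ such that*
$$\Psi(av)=\Psi(v)+\log a,\qquad|\Psi(v)-\log|v||\le C,\qquad\mathbb E\Psi(\mathcal Mv)=\Psi(v).$$
*For the same σ, there is such a function $\Psi'$ for $\mathcal M'$.*

*Proof.* Let $\mathcal M_j$ be the linearized map on $[0,2\tau j]$. Put
$$a_j=\mathbb E\log\langle e,\mathcal M_je\rangle,\qquad\Psi_j(v)=\mathbb E\log\langle e,\mathcal M_jv\rangle-a_j .$$
Lemma 9(2), applied to the first factor, gives $|\Psi_j(v)-\log|v||\le C$. Each $\Psi_j$ is increasing for $\preceq$ and logarithmically homogeneous, so the family is equicontinuous at interior points. By independence,
$$\mathbb E\Psi_j(\mathcal Mv)=\Psi_{j+1}(v)+a_{j+1}-a_j .$$
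A subsequential pointwise limit Ψ of the Cesàro means therefore satisfies $\mathbb E\Psi(\mathcal Mv)=\Psi(v)+\lambda$ for a constant $\lambda=\lambda(\sigma)$.

Iteration gives $a_j=j\lambda+O(1)$, locally uniformly in σ. Each $a_j$ is continuous in σ by dominated convergence, so λ is continuous. Positivity gives $\|\mathcal M_j\|\asymp\langle e,\mathcal M_je\rangle$, so λ is the top Lyapunov exponent. It is the same along $P$ and its time translate $Q$.

By (7) and $B\le-3/4$, we have $\lambda(0)<0$. On the other hand, (11) and $|\xi(t)|\ge c\varphi(\xi(0))$ give
$$\varphi(\mathcal Mv)\ge c\,I_\sigma\varphi(v),\qquad I_\sigma=\iint_{0<s<t<2\tau}e^{\sigma(W^k_t-W^k_s)}ds\,dt,$$
with $c$ independent of σ. Hence $\lambda(\sigma)\ge\mathbb E\log(cI_\sigma)$. This tends to infinity, because $\sigma^{-1}\mathbb E\log I_\sigma\to\mathbb E\max_{s\le t}(W^k_t-W^k_s)>0$. Choose a zero of λ. ∎

**Fix this σ.** The equation is now fully specified.

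A *step* runs from a good time to the next good time. A *long step* runs from a good time $t$ to the first good time at or after $t+T$, for a fixed $T\in2\tau\mathbb N$. From now on $\mathcal T,\mathcal M,\mathcal M'$ refer to the current step, and probability bounds for a step are conditional on its past.

Lemma 9 holds for steps, with $K_0$ replaced by the product of the factors $(CK_0)^2$ over the constituent intervals. Take $C$ large, so that $K_0$ exceeds the deterministic constants above, and put $K=K_0^{10}$. The exponential tail of the step length and Cauchy–Schwarz give $\mathbb EK^{4\gamma}\le C$ for ordinary steps, for some constant $\gamma\in(0,\frac12]$. For long steps, all moments of $\log K$ are bounded.

**Lemma 11.** *Let $v$ be interior to $\mathcal K$, and put*
$$v_+=(1+K|v|)\mathcal Mv,\qquad v_-=(1+K|v|)^{-1}\mathcal M'v .$$
*If $X-P\in[-v,v]$, then $\mathcal TX-P\in[-v_+,v_+]$. If $X\in\mathcal P_0$ and $\widehat X\succeq v$, then $\widehat{\mathcal TX}\succeq v_-$.*

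*Proof.* The first assertion follows from items 2 and 3 of Lemma 9.

For the second, items 2 and 4 give $\widehat{\mathcal TX}\succeq K_0^{-2}(|\widehat X|/|v|)\mathcal M'v$. Since $|v|\le K_0|\widehat X|$, this suffices if $|\widehat X|\ge K_0^2|v|$ or $|v|\ge K_0^{-7}$. Otherwise both $X$ and $\mathcal TX$ are within η of $Q$. Items 2 and 3 then give $\widehat{\mathcal TX}\succeq(1-K_0^6|v|)\mathcal M'v\succeq v_-$. ∎

The *level* of $v$ is $x=\Psi(v)$ in the plus recursion and $x=\Psi'(v)$ in the minus recursion. The next level is
$$x'=x+Z\pm\log(1+K|v|),\qquad|Z|\le\log K,\qquad\mathbb EZ=0,$$
where the last identity follows from Lemma 10 and optional stopping.

For ordinary steps, $\mathbb P(Z\ge1)\ge c$. Indeed, let $S$ rise steeply on $[0,\tau]$ and then fall much more steeply. Time 2τ is then good, and (11) makes the expansion of every $v\in\mathcal K$ as large as desired. Since $Z$ is centred with bounded second moment, also $\mathbb P(Z\le-c)\ge c$.

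Define $\psi_\pm(x)=-x\pm\min(1,e^{\gamma x})$. Their slopes lie in $[-\frac32,-\frac12]$. From $\min(1,a)\ge a-a^2$ and $\log(1+a)\le Ca^{2\gamma}$, we get
$$\mathbb E\min(1,e^{\gamma(x+Z)})\ge(1+c)e^{\gamma x}-Ce^{2\gamma x},\qquad\mathbb E\log(1+K|v|)\le Ce^{2\gamma x}.$$
Thus, for every sufficiently negative $x_0$, ordinary steps satisfy
$$\pm\big(\mathbb E\psi_\pm(x')-\psi_\pm(x)\big)\ge ce^{\gamma x}\qquad(x<x_0).\tag{12}$$

## 7. Proof of Theorem 1

Let $X$ be a random periodic solution of (6) of period 2τ. Then $X(2\tau j)$ is a stationary ergodic sequence. The sets $\mathcal P_0$, $\{P\}$ and $\{Q\}$ are forward invariant, so $X(0)$ belongs to each with probability zero or one.

We never assume that $X$ is adapted. All martingales below are built from the noise alone, and are compared with $X$ pathwise.

### 7.1 The solution lies in $\mathcal P$

Fix any $\eta'>0$ so small that $[-\eta'e,\eta'e]$ lies in the ball of radius $\eta/2$. For small $a>0$, let $\mathcal B_j$ be the event that every solution starting in $P+[-ae,ae]$ stays in $P(t)+[-\eta'e,\eta'e]$ for $0\le t\le2\tau j$. Define $\mathcal B_j'$ likewise for $Q$.

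**Claim.** For small $a$, we have $\mathbb P(\mathcal B_j\cap\mathcal B'_j)\ge c/j$.

Run the plus recursion from $ae$, at a level below $x_0$, until the level first reaches or exceeds $x_0$. On each earlier step,
$$c\,K|v|^2/K_0\le|v_+|\le Ce^{x_0}.$$
Hence $K_0|v|\le Ce^{x_0/2}$. For sufficiently negative $x_0$, Lemmas 9(1) and 11 show that survival for $j$ steps implies $\mathcal B_j$.

By (12), $U_i=(\psi_+(x_i)-\psi_+(x_0))^+$, stopped at zero, is a submartingale. Here $x_i$ denotes the level after $i\ge1$ steps, and $U_0>0$ is defined from the initial level. The increments have bounded conditional third moments. Put $l=b\sqrt j$ for a large constant $b$. Taylor's formula and $\tanh''\ge-2\tanh$ on $[0,\infty)$ give
$$\mathbb E\tanh(U_{i+1}/l)\ge(1-Cl^{-2})\,\mathbb E\tanh(U_i/l)-Cl^{-3}.$$
Consequently
$$\mathbb P(\mathcal B_j)\ge\mathbb P(U_j>0)\ge(1-Cb^{-2})\tanh\frac{U_0}{b\sqrt j}-\frac C{b^3\sqrt j}\ge\frac c{\sqrt j}.$$
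The same bound holds for $\mathcal B_j'$.

Both events are decreasing in the increments of $S$. To check this, let $S\in\mathcal B_j$ and $S'=S-k$, with $k$ continuous and nondecreasing. Let $X^\pm$ be the $S$-solutions from $P\pm ae$. Then $\pm y(X^\pm)\ge0$. Let $X'$ be an $S'$-solution starting between them.

While $X'$ is within η of $P(t)$, the difference $X^+-X'$ solves a cone-preserving linear equation driven by $S'$, with the additional forcing $y(X^+)e_y\,dk\succeq0$. So $X'\preceq X^+$, and similarly $X'\succeq X^-$. Therefore $X'$ stays in the required order interval, and $S'\in\mathcal B_j$.

Barbato's FKG inequality [11] states that two Brownian events that are both decreasing in the increments are nonnegatively correlated. This proves the claim.

Now suppose that $X(2\tau j)\notin\mathcal P_0$ for all $j$. Choose $\delta'$ so that the ball of radius $\delta'$ lies in $[-ae,ae]$. Mark a time if it ends an occurrence of the event of Lemma 8(a) begun at a good time. Marked times are adapted, stationary and of positive density. At each of them, $X$ lies in $P+[-ae,ae]$ or $Q+[-ae,ae]$.

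From a marked time, run until the translated event $\mathcal B_j\cap\mathcal B_j'$ first fails. Then wait for the next marked time, and repeat. The run lengths are independent and identically distributed, with infinite mean by the claim. So there are $o(t)$ runs before time $t$.

The total waiting time is also $o(t)$. Waits of length at most $b$ contribute $o(t)$. By the ergodic theorem, gaps longer than $b$ between marked times occupy a fraction of time that tends to zero as $b\to\infty$.

Thus $X(2\tau j)$ is within $C\eta'$ of $\{P,Q\}$ with frequency one, and hence almost surely. Since $\eta'$ was arbitrary, $X(0)\in\{P,Q\}\subset\mathcal P_0$, a contradiction. Therefore $X(0)\in\mathcal P_0$ almost surely.

### 7.2 The solution is $P$ or $Q$

Suppose that $X(0)\notin\{P,Q\}$ almost surely. We define an adapted process with states $(\pm,v)$. The state $(+,v)$ records the bound $X-P\in[-v,v]$. The state $(-,v)$ records $\widehat X\succeq v$.

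Fix $x_0$ so negative that (12) holds and that a plus state below level $x_0$ forces $|v|\le1$ and $\widehat X=e$. Let $v_*$ be the multiple of $e$ with $\Psi(v_*)=x_0-1$. Apply Lemma 8(b) with $\delta'$ so small that the $\delta'$-ball lies in $[-v_*,v_*]$, and that a minus state of level at least $x_0$ forces $|X-Q|\ge\delta'$. Let $\pi_0\in(0,1)$ be the probability of the resulting event, and use its $T$ for long steps.

The transitions are as follows.

1. From $(+,v)$, make a step. Go to $(+,v_+)$ if its level is below $x_0$. Otherwise go to $(-,e_-)$, where $e_-$ is the minus update of $e$.
2. From $(-,v)$ below level $x_0$, make a step and go to $(-,v_-)$.
3. From $(-,v)$ at or above level $x_0$, make a long step. If the event of Lemma 8(b) occurs, go to $(+,v_*)$. Otherwise go to $(-,v_-)$.

By Lemmas 8 and 11, the recorded bounds remain true if the first one is true. Start at the first nonnegative good time, in state $(-,ae)$. By Lemma 9(4), $\widehat X$ is then interior to $\mathcal K$. So the first bound holds on an event $\Omega_a$ with $\mathbb P(\Omega_a)\to1$ as $a\to0$.

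All minus states have $|v|\le1$. Choose $C_2$ so that $\psi_-(x)+C_2\ge1$ at these states. For small $\kappa>0$, define
$$\mathcal V(+,v)=\psi_+(x)-\psi_+(x_0)>0,\qquad\mathcal V(-,v)=-\kappa(\psi_-(x)+C_2)\le-\kappa .$$
Let $\mathcal V_i$ be the value after $i$ transitions. We check that it is a submartingale.

- In transition 1, an exit requires $x_0\le x+3\log K$. The new value is then at least $-C\kappa(1+\log K)$, whereas the plus formula would be nonpositive. The expected loss relative to (12) is at most
$$C\kappa\,\mathbb E\big[(1+\log K)K^{3\gamma}\big]e^{\gamma(x-x_0)}\le C\kappa e^{\gamma x}.$$
For small κ, the gain in (12) covers it.
- In transition 2, apply (12).
- In transition 3, the expected increment is at least $\pi_0/2-C\kappa>0$.

Fix such a κ. Every increment is bounded in modulus by $C(1+\log K)$. The conditional variances are bounded below. In transitions 1 and 2, this is because the mean is nonnegative, while $\mathcal V$ drops by a fixed amount on $\{Z\ge1\}$ and $\{Z\le-c\}$ respectively. In transition 3, the two outcomes differ by at least $1/2$.

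The martingale part $D_i$ of $\mathcal V_i-\mathcal V_0$ therefore satisfies $\mathbb ED_i^2\ge ci$ and, by Burkholder's inequality, $\mathbb ED_i^4\le Ci^2$. Hölder's inequality gives $\mathbb ED_i^+=\frac12\mathbb E|D_i|\ge c\sqrt i$. By the Paley–Zygmund inequality,
$$\mathbb P(\mathcal V_i\ge\mathcal V_0+c\sqrt i)\ge c_*>0,$$
with constants independent of $a$.

Fix $a$ with $\mathbb P(\Omega_a)>1-c_*/2$. For $b>0$, put
$$F_j=1_{\Omega_a}\,j^{-1}\#\{1\le i\le j:\mathcal V_i\ge b\}.$$
Then $\liminf_j\mathbb EF_j\ge c_*/2$.

On $\Omega_a$, the inequality $\mathcal V_i\ge b$ forces $|X-P|\le Ce^{-2b/3}$ at the corresponding time. Good times have positive density, and each transition passes boundedly many of them. So the $j$th transition eventually ends before time $Cj$, almost surely. The ergodic theorem gives
$$\limsup_jF_j\le C\,\mathbb P\big(|X(0)-P|\le Ce^{-2b/3}\big)\quad\text{a.s.}$$
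By the reverse Fatou lemma, the right side is at least $c_*/2$ for every $b$. Letting $b\to\infty$ gives $\mathbb P(X(0)=P)>0$, a contradiction.

Hence $P$ and $Q$ are the only random periodic solutions of period 2τ. Any random periodic solution of period τ also has period 2τ. But $P(t+\tau)=Q(t)\ne P(t)$, so neither of them has period τ. ∎
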